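\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Eh}{\widehat{\mathbf{E}}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Nm}{Nm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

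\title{Stable laws for traces of reciprocal singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the trace of the reciprocal singular moduli of discriminant $D$ has typical size $|D|^{3/4}(\log|D|)^{-0.6509\ldots}$, and that after an explicit normalization it is distributed according to the symmetric stable law of index $2/3$. More generally, we determine the limiting distribution of the traces of every meromorphic modular function which is holomorphic at the cusp and whose poles of highest order $\nu\ge2$ are CM points. The results are unconditional.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A singular modulus is the value of the modular invariant $j$ at the root $z_Q\in\H$ of a positive definite integral binary quadratic form $Q$. Let $\mathcal Q_D^+$ be the set of such forms of discriminant $D<0$, and put $\Gamma=\SL_2(\Z)$ and $\overline\Gamma=\Gamma/\{\pm1\}$. A $\Gamma$-invariant function $f$ has the traces
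\[
\tr_f(D)=\sum_{Q\in\mathcal Q_D^+/\Gamma}\frac{f(z_Q)}{|\overline\Gamma_Q|},
\]
which for $f=1$ are the Hurwitz class numbers $H(D)$.

If the only pole of $f$ is the cusp, then both the modularity and the size of the traces are well understood. Zagier \cite{Za} proved that the traces of $j-744$ are coefficients of a modular form of weight $3/2$, and Bruinier and Funke \cite{BF} extended this by means of the Kudla-Millson lift. Exact and asymptotic formulas are due to Bruinier, Jenkins, and Ono \cite{BJO}, Duke \cite{D2}, and Andersen and Duke \cite{AD}.

Alfes-Neumann and Schwagenscheidt \cite{AS} allowed poles in $\H$, where $f(z_Q)$ is read as the constant term of the elliptic expansion. They proved that the traces of $1/j$,
\[
\tr_{1/j}(-3)=\tfrac{23}{331776},\quad \tr_{1/j}(-4)=\tfrac1{3456},\quad \tr_{1/j}(-7)=-\tfrac1{3375},\quad \tr_{1/j}(-8)=\tfrac1{8000},\quad\dots,
\]
are the coefficients of a mixed mock modular form of depth $2$. As to their size, they showed that the growth is at most polynomial, for $1/j$ and for other functions with CM poles \cite[Section 4]{AS}. These traces depend on the CM points at distance about $|D|^{-1/4}$ from the pole. This is the mean spacing of the CM points, a scale on which equidistribution theorems give no information.

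In this article we determine the typical size and the limiting distribution of such traces. To state the result for $1/j$, put
\[
\kappa=\frac{\Gamma(5/3)}{2\,\Gamma(4/3)^2}=0.5660\ldots,\qquad \Omega=\frac1{\sqrt{6\pi}}\left(\frac{\Gamma(1/3)}{\Gamma(2/3)}\right)^{3/2}.
\]
Define $\lambda(n)$ by $q\prod_{n\ge1}(1-q^{3n})^8=\sum_{n\geq 1}\lambda(n)n^{3/2}q^n$, with $\lambda(n)=0$ for $n\notin\Z$. We set
\begin{align*}
\mathfrak S(D)&=\prod_{p\le\log|D|}\Big(1-\frac1p\Big)^{\kappa-1}\int_{\Z_p}\big|\lambda\big(p^{v_p((a^2+3D)/4)}\big)\big|^{2/3}\,da,\\
B(D)&=\frac{(12|D|)^{3/4}}{2^{12}\,3^3\,\pi^3\,\Omega^6}\left(\frac{\Gamma(1/3)\,\mathfrak S(D)}{\Gamma(\kappa)\,(\log\sqrt{|D|})^{1-\kappa}}\right)^{3/2}.
\end{align*}
Densities and limiting distributions refer to the negative discriminants ordered by $|D|$.

\begin{theorem}\label{thm1}
The numbers $\tr_{1/j}(D)/B(D)$ are distributed according to the symmetric stable law of index $2/3$. That is, for every $x\in\R$ the discriminants with $\tr_{1/j}(D)\le xB(D)$ have density
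\[
\frac12+\frac1\pi\int_0^\infty e^{-t^{2/3}}\,\frac{\sin xt}{t}\,dt .
\]
The same holds among the fundamental discriminants. The factor $\mathfrak S(D)$ has a limiting distribution on $(0,\infty)$.
\end{theorem}

In particular, half of the traces are positive and half are negative. Moreover, the quotient
\[
\frac{|\tr_{1/j}(D)|}{|D|^{3/4}(\log|D|)^{-\gamma}},\qquad \gamma=\tfrac32(1-\kappa)=0.6509\ldots,
\]
lies between $1/A$ and $A$ outside a set whose upper density tends to $0$ as $A\to\infty$.

Theorem \ref{thm1} is the explicit form of a general law. For $\re(s)\ge0$ let
\begin{equation}\label{kappa}
\kappa(s)=\frac12\int_0^1|1+e^{2\pi i\theta}|^s\,d\theta=\frac{\Gamma(1+s)}{2\,\Gamma(1+s/2)^2}.
\end{equation}
We write $\mu(f)=\frac3\pi\int_{\Gamma\backslash\H}f\,\frac{dx\,dy}{y^2}$ for the average value of $f$, taken as a principal value at the poles. Orders of poles are measured in the variable $z\in\H$.

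\begin{theorem}\label{thm2}
Let $f$ be a meromorphic modular function for $\Gamma$ which is holomorphic at $\infty$. Suppose that the largest order of a pole of $f$ is $\nu\ge2$, and that the poles of order $\nu$ are CM points. Put $\alpha=2/\nu$ and $\gamma=(1-\kappa(\alpha))/\alpha$. Then
\[
t_f(D)=\frac{\tr_f(D)-\mu(f)H(D)}{|D|^{\nu/4}(\log\sqrt{|D|})^{-\gamma}}
\]
has a limiting distribution on $\C$, which is not concentrated at $0$. For each $\xi\in\C$, the limit law of $\re(\xi t_f(D))$ is that of $(C_\alpha S)^{1/\alpha}Z$. Here $Z$ has characteristic function $e^{-|t|^\alpha}$, the constant is $C_\alpha=\pi/(2\Gamma(\alpha)\sin\frac{\pi\alpha}2)$, and $S\ge0$ is independent of $Z$. The variable $S$ is a finite sum of the random Euler products \eqref{Sj}.
\end{theorem}

The poles of order $\nu$ may have any discriminants and may lie in different fields. The remaining poles are arbitrary. For example, for $f=1/(j-1728)$ the trace is $\mu(f)H(D)$ plus a fluctuation on the scale $|D|^{1/2}(\log|D|)^{2/\pi-1}$, whose law is a mixture of Cauchy distributions.

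We outline the proof. Write $d=|D|$. The CM points near a CM pole lie on concentric circles. Summing over each circle turns the trace into a sum of the shape
\[
d^{\nu/4}\sum_{k\ge1}k^{-\nu/2}\lambda(n_k),\qquad n_k=\big(\lfloor\sqrt{\Delta d}\rfloor+k\big)^2-\Delta d,
\]
where $\Delta$ is fixed and $\lambda$ denotes the normalized Hecke eigenvalues of a CM form. This sum is dominated by a few indices $k$, of size a power of $\log d$, at which $\lambda(n_k)$ is exceptionally large. We therefore need the correlations of all orders of the functions $|\lambda(n_k)|^s$. Proposition \ref{transfer} shows that, on average over the indices, they depend only on the mean values of these functions in arithmetic progressions.

\begin{remark}
Proposition \ref{transfer} is a transference principle in the sense of Green and Tao \cite{GT}. Its proof uses the densification argument of Conlon, Fox, and Zhao \cite{CFZ} and the polynomial van der Corput induction of Bergelson \cite{Be}. Tao and Ziegler \cite{TZ} combined these tools to find narrow progressions in the primes. Matthiesen \cite{Ma} evaluated correlations of multiplicative functions along fixed systems of linear forms by means of nilsequences. Our systems grow with $d$, and are not linear when several fields occur, but the average over $k$ allows us to avoid nilsequences. The passage from averaged correlations to Poisson statistics follows Gallagher \cite{Ga}.
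\end{remark}

\begin{remark}
If the CM points were $H(D)$ independent random points, one would expect the index $2/\nu$ and the size $|D|^{\nu/4}$. The power of $\log|D|$ is an arithmetic deviation from this model. Stable laws of a different origin, namely continued fractions, were found by Vardi \cite{Va} for Dedekind sums and by Bettin and Drappeau \cite{BD} for quantum modular forms.
\end{remark}

\begin{remark}
We do not treat functions with only simple poles, or with a pole of highest order which is not a CM point. For general $f$ we do not exclude that $S$ vanishes with positive probability. For $1/j$ it is almost surely positive.
\end{remark}

Section \ref{sec:prelim} collects standard facts. In Section \ref{sec:red} we reduce the traces to sums of Hecke eigenvalues. Section \ref{sec:transfer} contains the transference principle, and Section \ref{sec:stable} the limit law for these sums. The two theorems are deduced in Section \ref{sec:proofs}.

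\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix $\nu\ge2$, take $\alpha$ and $\gamma$ as in Theorem \ref{thm2}, and write $\kappa=\kappa(\alpha)$. On $[0,2]$ the function $\kappa(s)$ is convex and increases from $1/2$ to $1$. In particular $\gamma\le\nu/4$.

It suffices to prove our limit laws for a uniformly random integer $d\in(N^2,2N^2]$ as $N\to\infty$. We write $\E$ for the average over these $d$, and $\Eh$ for the Haar average over $d\in\Zh$. We put
\[
L=\log N,\quad \ell=\log L,\quad R=e^{\sqrt\ell},\quad T=e^{\ell^2},\quad T'=N^{1/\ell^3},\quad U=\lfloor N/T^2\rfloor,
\]
and we choose powers of two $K_-\asymp L^{1/4}$ and $K_+\asymp L^{10}$. Note that $\ell=R^{o(1)}$, $R=L^{o(1)}$ and $L=T^{o(1)}$. A quantity is \emph{tiny} if it is $O(T^{-c})$ for a constant $c>0$. Constants may depend on all fixed data, but not on $N$. We write $e(x)=e^{2\pi ix}$, $\tau(n)$ for the divisor function, and $n_{(z)}$ for the part of $n$ composed of primes $\le z$.

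For a fixed positive integer $\Delta$ and $1\le k\le K_+$ let
\[
a_k(d)=\lfloor\sqrt{\Delta d}\rfloor+k,\qquad n_k(d)=a_k(d)^2-\Delta d .
\]
Then $2(k-1)N<n_k(d)\ll kN$. With $x=\lfloor\sqrt{\Delta d}\rfloor$ we have $2(k-1)x\le n_k(d)-k^2\le 2kx$, so $n_k(d)$ \emph{takes each value $O(N/k)$ times}. Hence, for $g\ge0$,
\begin{equation}\label{fibre}
\E\,g(n_k(d))\ll\frac1{kN}\sum_{n\ll kN}g(n).
\end{equation}

\subsection{Quadratic forms}
For $Q=[A,B,C]$ and $\varrho\in\H$ put $Q_\varrho=(A|\varrho|^2+B\re\varrho+C)/\im\varrho$ and $X_\varrho(z)=(z-\varrho)/(z-\overline\varrho)$. For $Q\in\mathcal Q^+_{-d}$ a direct calculation gives
\begin{equation}\label{X}
Q_\varrho^2-\frac{|Q(\varrho,1)|^2}{(\im\varrho)^2}=d,\qquad X_\varrho(z_Q)=\frac{Q(\varrho,1)}{\im\varrho\,(Q_\varrho+\sqrt d)}.
\end{equation}
If $|X_\varrho(z_Q)|\le\delta\le1/2$, then $Q_\varrho\ll N$ and $Q(\varrho,1)\ll\delta N$. Counting the lattice points in this box, we find
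\begin{equation}\label{count}
\E\,\#\{Q\in\mathcal Q_{-d}^+:|X_\varrho(z_Q)|\le\delta\}\ll N\delta^2\qquad(1/N\le\delta\le1/2).
\end{equation}

We use the classical bound $\E H(-d)\ll N$. For $\nu=2$ we also use Duke's theorem (\cite{D1}, and \cite{CU} for non-fundamental discriminants). It gives constants $c,C>0$ such that
\begin{equation}\label{duke}
\tr_g(D)=\mu(g)H(D)+O\Big(|D|^{1/2-c}\sum_{i\le C}\|\Delta_\H^ig\|_2\Big)
\end{equation}
for smooth $\Gamma$-invariant $g$, where $\Delta_\H$ is the hyperbolic Laplacian.

\subsection{Multiplicative functions}
If $g$ is multiplicative and $0\le g\le\tau^C$, then \cite{Sh}
\begin{equation}\label{shiu}
\frac1x\sum_{n\le x}g(n)\ll_C\exp\Big(\sum_{p\le x}\frac{g(p)-1}p\Big).
\end{equation}
For large $z$, Rankin's trick gives
\begin{equation}\label{rankin}
\frac1x\sum_{n\le x,\ n_{(z)}>A}\tau(n_{(z)})^C\ll_C A^{-1/\log z}(\log z)^{O_C(1)},
\end{equation}
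and the same bound holds for the Haar average over $n\in\Zh$.

We need the following uniform version of the Landau-Selberg-Delange theorem \cite[Theorem 13.2]{Ko}. Let $g$ be multiplicative with $|g|\le\tau$. Suppose that $\sum_{p\le x}g(p)\log p=\kappa_0x+O_A(x/\log^Ax)$ for all $A$ and all $x\ge x_0\geq 3$. Then, for fixed $J$ and $\log x\ge(\log x_0)^2$,
\begin{equation}\label{lsd}
\sum_{n\le x}g(n)=\int_2^x\sum_{0\le i<J}c_i\frac{(\log y)^{\kappa_0-i-1}}{\Gamma(\kappa_0-i)}\,dy+O\Big(\frac{x(\log x_0)^{O_J(1)}}{(\log x)^{J+1-\re\kappa_0}}\Big).
\end{equation}
Here $c_i\ll(\log x_0)^{O_J(1)}$ and $c_0=\prod_p(1-1/p)^{\kappa_0}\sum_{v\ge0}g(p^v)p^{-v}$. The constants depend only on $J$ and on those in the hypothesis.

\subsection{Hecke characters}
Let $E$ be an imaginary quadratic field with ring of integers $\cO$ and quadratic character $\chi_E$. Let $M$ be a positive multiple of its discriminant. We write $n=n_Mn'$, where $n_M\mid M^\infty$ and $(n',M)=1$. A character $\psi$ of the ideals prime to $M$ is \emph{of type $\nu$} if $\psi(\beta\cO)=(\overline\beta/|\beta|)^\nu$ for $\beta\equiv1\bmod M$. We put
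\[
\lambda_\psi(n)=\sum_{\Nm\fb=n'}\psi(\fb).
\]
This function is multiplicative, is bounded by $\tau$, and vanishes unless $\chi_E(n')=1$. It satisfies
\begin{equation}\label{conj}
\overline{\lambda_\psi(n)}=\overline{\psi(n'\cO)}\,\lambda_\psi(n).
\end{equation}
For $z\in\C^\times$ let $[z]^s_+=|z|^s$ and $[z]_-^s=z|z|^{s-1}$, and let $[0]^s_\pm=0$.

\begin{lemma}\label{hecke}
Let $\psi$ and $\psi'$ be of type $\nu$.
\begin{enumerate}
\item Let $\alpha/2\le\re s\le3/2$, and let $\xi$ be a Dirichlet character of modulus at most $\log^Ax$. Then
\[
\sum_{p\le x}[\lambda_\psi(p)]_\pm^s\,\xi(p)\log p=\kappa_\xi x+O_A\big((1+|s|)x/\log^Ax\big),
\]
where $\kappa_\xi=\kappa(s)$ if the sign is $+$ and $\xi$ is induced by $1$ or $\chi_E$, and $\kappa_\xi=0$ otherwise.
\item If $\psi/\psi'$ is not invariant under $\fb\mapsto\overline\fb$, then $|\lambda_\psi(p)\lambda_{\psi'}(p)|^{\alpha/2}$ has a mean value $\kappa'<\kappa$ over the primes.
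\end{enumerate}
\end{lemma}

\begin{proof}
(1) Only split primes matter. On a residue class modulo $M$ we have $\lambda_\psi(p)=z+\epsilon\overline z$, with $z=\psi(\fp)$ and a fixed root of unity $\epsilon$. The function $[z+\epsilon\overline z]^s_\pm$ on the unit circle is H\"older continuous of exponent $\alpha/2$, with norm $O(1+|s|)$. Its mean is $2\kappa(s)$ or $0$ according to the sign. Approximate it by Fej\'er means of degree $(\log x)^{O_A(1)}$. For the constant term use the Siegel-Walfisz theorem. For the other terms use the prime number theorem for Hecke characters of nonzero infinity type \cite[Theorems 5.13 and 5.35]{IK}.

(2) Put $z=\psi(\fp)/\psi(\overline\fp)$ and $\zeta z=\psi'(\fp)/\psi'(\overline\fp)$. Then $\zeta$ is a nontrivial Hecke character of finite order. By Hecke's theorem, $(z,\zeta)$ equidistributes in the product of the circle and the image of $\zeta$. Now apply the Cauchy-Schwarz inequality to $|1+z|^{\alpha/2}|1+\zeta z|^{\alpha/2}$. It is strict when $\zeta\neq 1$.
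\end{proof}

\section{Reduction to sums of Hecke eigenvalues}\label{sec:red}

Let $f$ be as in Theorem \ref{thm2}. We fix representatives $\varrho$ of its poles modulo $\Gamma$, with elliptic expansions $f=\sum_mc_{f,\varrho}(m)X_\varrho^m$. For each field $E$ containing a pole of order $\nu$, choose a positive integer $\Delta=\Delta_E$ with $E=\Q(\sqrt{-\Delta})$ such that, for all poles $\varrho\in E$, the coordinates
\begin{equation}\label{coord}
a=\sqrt\Delta\,Q_\varrho,\qquad w=\sqrt\Delta\,Q(\varrho,1)/\im\varrho
\end{equation}
identify the integral forms with a sublattice $\mathcal M_\varrho\subset\Z\times\cO$. This is possible because $\Delta$ may be multiplied by any square. By \eqref{X},
\begin{equation}\label{aw}
a^2-|w|^2=\Delta d,\qquad X_\varrho(z_Q)=w/(a+\sqrt{\Delta d}).
\end{equation}
For $a\in\Z$ and $n\ge1$ define
\begin{equation}\label{F}
F_E(a,n)=(4\Delta)^{\nu/4}\sum_{\varrho\in E}\frac{c_{f,\varrho}(-\nu)}{|\overline\Gamma_\varrho|}\sum_{\substack{w:\ (a,w)\in\mathcal M_\varrho\\|w|^2=n}}\Big(\frac{\overline w}{|w|}\Big)^\nu.
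\end{equation}
This is periodic in $a$. For fixed $a$ the numbers $n^{\nu/2}F_E(a,n)$ are the coefficients of a binary theta series, which is a cusp form of weight $\nu+1$. Hence \cite[Theorem 5.3]{Iw} and partial summation give, uniformly in $a$ and $\theta$,
\begin{equation}\label{wilton}
\sum_{n\le x}F_E(a,n)e(n\theta)\ll\sqrt x\log2x .
\end{equation}

An \emph{admissible system} consists of a modulus $M$ and finitely many quadruples $(E_j,\Delta_j,\psi_j,c_j)$. Here $E_j=\Q(\sqrt{-\Delta_j})$, and $\psi_j$ is a character of $E_j$ of type $\nu$ modulo $M$. We write $\lambda_j=\lambda_{\psi_j}$ and require the following.
\begin{enumerate}
\item[(A1)] The function $c_j(a,n)$ depends only on $n_M$ and on the classes of $a$ and $n'$ modulo $M$. It is $O(\tau(n_M))$, and it vanishes unless $\chi_{E_j}(n')=1$.
\item[(A2)] If $i\ne j$ and $E_i=E_j$, then $\Delta_i=\Delta_j$, and $\psi_i/\psi_j$ is not invariant under $\fb\mapsto\overline\fb$.
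\end{enumerate}

\begin{lemma}\label{decomp}
There is an admissible system with $F_E(a,n)=\sum_{j:\,E_j=E}c_j(a,n)\lambda_j(n)$ for every $E$. None of the functions $F_E$ vanishes identically.
\end{lemma}

\begin{proof}
Choose $M$ with $M(\Z\times\cO)\subset\mathcal M_\varrho$ for all $\varrho$. For $n_0\mid M^\infty$ and an ideal $\fb$ prime to $M$, let $G(a,n_0,\fb)$ be the part of \eqref{F} with $w\cO=\fd\fb$ and $\Nm\fd=n_0$. Then $G\ll\tau(n_0)$ and $F_E(a,n)=\sum_{\Nm\fb=n'}G(a,n_M,\fb)$. Fix $\psi_0$ of type $\nu$. The substitution $w\mapsto\beta w$ with $\beta\equiv1\bmod M$ shows that $G(a,n_0,\fb)/\psi_0(\fb)$ depends only on the ray class of $\fb$. Expanding it in ray class characters, we get $F_E=\sum_\psi c_\psi\lambda_\psi$.

If $\psi/\psi'$ is invariant under conjugation, then by Hilbert's Theorem 90 it equals $\xi\circ\Nm$ for a Dirichlet character $\xi$ modulo a power of $M$. Thus $\lambda_\psi(n)=\xi(n')\lambda_{\psi'}(n)$. We merge such terms, replace $M$ by a power, and set $c_j=0$ where $\chi_E(n')=-1$. This gives the system.

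Suppose that $F_E=0$. Then $G(a,n_0,\fp)+G(a,n_0,\overline\fp)=0$ for all split $\fp\nmid M$. Since $\psi_0(\fp)/\psi_0(\overline\fp)$ is not constant on the primes of any ray class, $G$ vanishes identically.

To contradict this, take a pole $\varrho\in E$ of order $\nu$ and a positive definite form $Q$ with $z_Q\ne\varrho$ whose discriminant is inert at all $p\mid M$. Let $(a,w)$ be its coordinates, with $w\cO=\fd\fb$ as above. Each term of $G(a,\Nm\fd,\fb)$ comes from a pole $\varrho'$ and a point $(a,tw)\in\mathcal M_{\varrho'}$, where $|t|=1$ and $t$ is a unit outside $M$. Consider the linear map on forms given by $(a_1,w_1)\mapsto(a_1,tw_1)$, from $\varrho$-coordinates to $\varrho'$-coordinates. It is rational and lies in the identity component of the real orthogonal group of the discriminant. So it equals $Q_1\mapsto(Q_1\circ g)/\det g$ for some $g\in\GL_2^+(\Q)$.

For every prime $p$, this map sends some integral form with discriminant inert at $p$ to a $p$-integral form. For $p\mid M$ take $Q$, and for $p\nmid M$ take any such form. This forces $g\in\Q_p^\times\GL_2(\Z_p)$. Indeed, by the Cartan decomposition we may assume that the map is $[A,B,C]\mapsto[p^vA,B,p^{-v}C]$ with $v\geq 0$, and inertness implies $p\nmid C$. Hence $g\in\Q^\times\Gamma$. Therefore $\varrho'=\varrho$ and $t$ is a rotation from $\overline\Gamma_\varrho$, so that $t^\nu=1$. All terms of $G(a,\Nm\fd,\fb)$ are thus equal and nonzero.
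\end{proof}

\begin{lemma}\label{meansquare}
Put $s=\sqrt{\Delta d}$ and $V(y)=\sum_{s<a\le s+y}F_E(a,a^2-\Delta d)$. Then $\E|V(y)|^2\ll yL^4$ for $1\le y\le N$.
\end{lemma}

\begin{proof}
We may fix $a$ modulo $M$. Split the range of $d$ into $O(N/y)$ blocks $s_0<s\le s_0+y$. On one block, $V(y)$ is the Fourier coefficient of index $\Delta d$ of
\[
\sum_{s_0<a\le s_0+2y}e(a^2\theta)\sum_{1\le n\le2ay-y^2}F_E(a,n)e(-n\theta).
\]
Here $n\le x$ for some $x\ll yN$. We detect the condition $n\le2ay-y^2$ by a Fourier integral over $|\beta|\le1/2$, whose kernel is $O(\min(x,|\beta|^{-1}))$ uniformly in $a$. This separates $a$ from $n$. By \eqref{wilton} for the sum over $n$ and orthogonality for the sum over $a$, the $L^2$-norm in $\theta$ is $O(L\cdot\sqrt{yN}L\cdot\sqrt y)$. Apply Bessel's inequality and sum over the blocks.
\end{proof}

We set $t_f(-d)=0$ if $-d$ is not a discriminant.

\begin{proposition}\label{reduction}
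The difference
\[
t_f(-d)\Big(\frac{L}{\log\sqrt d}\Big)^\gamma-L^\gamma\sum_E\sum_{K_-<k\le K_+}k^{-1/\alpha}F_E(a_k(d),n_k(d))
\]
tends to $0$ in probability, where $a_k$ and $n_k$ are formed with $\Delta_E$.
\end{proposition}

\begin{proof}
Let $\eta$ be a smooth cutoff on $[0,\infty)$ which equals $1$ near $0$ and has sufficiently small support. Put $P_{\varrho,m}(z)=\sum_{g\in\overline\Gamma}\eta(|X_\varrho(gz)|)X_\varrho(gz)^{-m}$. Then
\[
f_0=f-\sum_\varrho\sum_{m\ge1}\frac{c_{f,\varrho}(-m)}{|\overline\Gamma_\varrho|}P_{\varrho,m}
\]
is smooth and bounded, and $\mu(f_0)=\mu(f)$. The trace of $P_{\varrho,m}$ unfolds to the sum of $\eta(|X_\varrho(z_Q)|)X_\varrho(z_Q)^{-m}$ over all $Q\in\mathcal Q_{-d}^+$. Terms of mean size $o(N^{\nu/2}L^{-\gamma})$ may be ignored.

\emph{The terms of lower order.} By \eqref{count} we may discard all $d$ for which some $|X_\varrho(z_Q)|$ is at most $N^{-1/2}L^{-1}$. On the remaining $d$, a dyadic decomposition and \eqref{count} show that the trace of $P_{\varrho,m}$ has mean size $O(N^{\max(1,m/2)}L^m)$. The trace of $f_0$ has mean size $O(N)$. For $\nu\ge3$ this disposes of $f_0$, of $\mu(f)H(-d)$, and of all $m<\nu$.

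For $\nu=2$ we apply \eqref{duke} to $f_0$. In $P_{\varrho,1}$ we split off the part with cutoff $\eta(L|X_\varrho|)$, whose trace has mean size $O(N/L)$. The rest is smooth with average $0$ and Sobolev norms $L^{O(1)}$, so \eqref{duke} applies to it.

\emph{The terms of order $\nu$.} By \eqref{aw}, with $s=\sqrt{\Delta d}$, the poles in $E$ contribute
\[
d^{\nu/4}\sum_{a>s}h(a-s)F_E(a,a^2-\Delta d),\qquad h(y)=\eta\Big(\sqrt{\tfrac y{y+2s}}\Big)\Big(\frac1y+\frac1{2s}\Big)^{\nu/2}.
\]
The function $h$ is supported in $y\le N$ and satisfies $h'(y)\ll y^{-\nu/2-1}$ uniformly in $d$. Write $a=a_k(d)$. By Lemma \ref{meansquare} and partial summation, the part of the sum with $k>K_+$ has $L^2$-norm $O(L^2K_+^{(1-\nu)/2})=o(L^{-\gamma})$. The part with $k\le K_-$ vanishes unless some $n_k(d)$ is the norm of an ideal. By \eqref{fibre} and \eqref{shiu} this has probability $O(K_-L^{-1/2})=o(1)$.

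In the remaining range, $h(a_k-s)=k^{-1/\alpha}(1+O(1/k))$. Lemmas \ref{hecke} and \ref{decomp}, with \eqref{fibre} and \eqref{shiu}, give $\E|F_E(a_k,n_k)|^\alpha\ll L^{\kappa-1}=L^{-\alpha\gamma}$. Since $\alpha\le1$, the error caused by the term $O(1/k)$ has $\alpha$-th moment $O(L^{-\alpha\gamma}K_-^{-\alpha})$.
\end{proof}

\section{A transference principle}\label{sec:transfer}

Fix $M$ and positive integers $\Delta_1,\dots,\Delta_r$ such that $\Delta_i/\Delta_j$ is a square only if $\Delta_i=\Delta_j$. Let $K_1,\dots,K_r\in[K_-,K_+/2]$ be integers, and let $\E_k$ be the average over the vectors $k=(k_i)$ with $K_i<k_i\le2K_i$. In this section $a_i(d)$ and $n_i(d)$ stand for $a_{k_i}(d)$ and $n_{k_i}(d)$, formed with $\Delta_i$. Thus $n_i(d)$ lies in $J_i=[K_iN,C_0K_iN]$ for a constant $C_0$. Functions on $J_i$ are extended by zero, and we write
\[
\M_i(g)=\frac1{K_iN}\sum_{n\in J_i}g(n).
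\]
Let $\mathcal A$ be the set of $d\in(N^2,2N^2]$ for which the integers $\lfloor\sqrt{\Delta_id}\rfloor$ lie in prescribed classes modulo $M$. Let $|\omega(k)|\le1$, with $\omega(k)=0$ unless the pairs $(\Delta_i,k_i)$ are distinct. We study
\[
\Lambda(g_1,\dots,g_r)=\E_k\,\omega(k)\,\E\,1_{\mathcal A}(d)\prod_{i=1}^rg_i(n_i(d)).
\]

To a multiplicative function $g$ with $0\le g\le\tau^C$ we attach the \emph{sieve weight}
\[
\fw_g(n)=\prod_{T<p\le T'}\frac{g(p^{v_p(n)})}{m_p},\qquad m_p=\int_{\Z_p}g(p^{v_p(x)})\,dx=1+\frac{g(p)-1}p+O(p^{-2}).
\]
The other primes are accounted for by $\vartheta(n)=\prod_{p\notin(T,T']}(1+v_p(n))$. We have
\begin{equation}\label{major}
g(n)\ll\vartheta(n)^C\fw_g(n)\exp\Big(\sum_{T<p\le T'}\frac{g(p)-1}p\Big),\qquad \M_i\big(\vartheta^A(1+\fw_g)\big)\ll_A\ell^{O_A(1)},
\end{equation}
the second bound by \eqref{shiu}.

\begin{proposition}\label{transfer}
Suppose that $|g_i|\le\vartheta^C(1+\fw_i)$ for sieve weights $\fw_i$. Then $\Lambda(g_1,\dots,g_r)\ll\ell^{O(1)}$. Suppose in addition that for one index $i$ we have
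\begin{equation}\label{balanced}
\sum_{n\in I}g_i(n)e(bn/q)\ll NL^{-1/3}
\end{equation}
for all $b\in\Z$, all $q\le R$, and all intervals $I\subset J_i$ of length at most $N$. Then $\Lambda(g_1,\dots,g_r)\ll R^{-c}$ for a constant $c>0$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{The sieve weights}
Call $n$ \emph{regular} if $\tau(n)\le T^{1/\sqrt{\log\ell}}$. The bound $\sum_{n\le x}\tau(n)^m\le x(1+\log x)^{2^m}$ with $m=\lfloor\log\ell\rfloor$ shows that
\begin{equation}\label{irregular}
\sum_{n\le NL^{11},\ n\text{ irregular}}\tau(n)^A\ll_ANT^{-A}\qquad\text{for every }A.
\end{equation}
A \emph{majorant} is a function $W$ which equals $(1+\fw_g)/2$ at regular $n$ and $1$ elsewhere. Majorants are of size $T^{o(1)}$, and the constant $1$ is a majorant.

\begin{lemma}\label{indep}
Fix $m\ge1$ and $\Delta$. If $W$ is a majorant and $b_1,\dots,b_m\in[N,NL^{11}]$ are distinct integers, then $\frac1U\sum_{u\le U}\prod_{i}(W(b_i-\Delta u)-1)$ is tiny.
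\end{lemma}

\begin{proof}
By \eqref{irregular} and expansion of the product, it suffices to show that the average of $\prod_i\fw_g(b_i-\Delta u)$ differs from $1$ by a tiny amount. Write $\prod_{T<p\le T'}g(p^{v_p(n)})=\sum_{t\mid n}h(t)$, where $|h|\le\tau^{O(1)}$. By H\"older's inequality and \eqref{rankin} with $z=T'$, the terms with $t>N^{1/(10m)}$ contribute $O(T^{O(1)}e^{-c\ell^3})$. This holds both for $u\le U$ and for $u\in\Zh$. For the other terms we use periodicity. Up to a tiny error, the average is therefore
\[
\prod_{T<p\le T'}m_p^{-m}\int_{\Z_p}\prod_ig\big(p^{v_p(b_i-\Delta u)}\big)\,du .
\]
The factor at $p$ is $1+O(p^{-2})$, except at the $O(L)$ primes dividing some $b_i-b_j$, where it is $1+O(1/p)$. So the product is $1+O(L/T)$.
\end{proof}

\begin{lemma}\label{pet}
Let $G_0(u)=W(n-\Delta_1u)-1$, with $n\in J_1$ and a majorant $W$. Let $G_1,\dots,G_m:\Z\to\C$ be of size $T^{o(1)}$. Let $P_1,\dots,P_m\in\Z[t]$ be nonconstant, of degree at most $2$, with coefficients $O(U/T^4)$. Then the average of $G_0(u)\prod_{i\geq 1}G_i(u+P_i(t))$ over $1\le u\le U$ and $1\le t\le T$ is tiny.
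\end{lemma}

\begin{proof}
Consider more generally the average $A$ of $\prod_{i\geq 0}G_i(u+P_i(t))$. We always merge factors whose polynomials differ by a constant. At the start $P_0=0$, and $G_0$ is not merged with anything.

To remove an index $j\ne0$, substitute $u-P_j(t)$ for $u$, average over shifts of $t$ of size at most $\sqrt T$, and apply the Cauchy-Schwarz inequality. The boundary terms are tiny. Thus, up to a tiny error, $|A|^2$ is at most $T^{o(1)}$ times the mean over $0<|h|\le\sqrt T$ of the absolute value of the average of
\[
\prod_{i\ne j}G_i\big(u+(P_i-P_j)(t+h)\big)\,\overline{G_i\big(u+(P_i-P_j)(t)\big)}.
\]
Sort the polynomials into classes by their coefficient of $t^2$. For $i$ in the class of $j$, the two new factors merge. Apart from $O(1)$ values of $h$, which we may ignore, no other factors merge. So the class of $j$ loses a member, the other classes double in size, and no new class appears.

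In a bounded number of steps we can therefore empty, one after another, all classes other than that of $G_0$. Throughout, one copy of $G_0$ remains a factor on its own. After this all differences $P_i-P_j$ are linear, and we remove the remaining factors one at a time. Each such step replaces the distinguished function $G(u)$ by $G(u+c_ih_i)G(u)$, where $c_i\ne0$ is determined before $h_i$ is chosen. We end with averages of $\prod_{\epsilon\in\{0,1\}^q}G_0(u+b+\sum_i\epsilon_ic_ih_i)$, with $q$ bounded and all shifts at most $U$. The shifts are distinct for all but a tiny proportion of the $(h_i)$, and Lemma \ref{indep} applies.
\end{proof}

\subsection{Dual functions}
We have $\Lambda(g_1,\dots,g_r)=\M_i(g_i\Psi_i)$ with the \emph{dual function}
\[
\Psi_i(n)=K_iN\,\E_k\,\omega(k)\,\E\,1_{\mathcal A}(d)\,1_{n_i(d)=n}\prod_{j\ne i}g_j(n_j(d)).
\]
Since $n_i(d)$ takes each value $O(N/K_i)$ times, $\Psi_i\ll\prod_{j\neq i}\|g_j\|_\infty$.

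\begin{lemma}\label{orth}
Let the $g_j$ be of size $T^{o(1)}$, and let $W$ be a majorant. Let $\phi(n)=1_I(n)e(bn/q)$, with an interval $I$ and $q\le R^2$. Then $\M_i\big((W-1)\phi\,\Psi_i^{\epsilon}\,\overline{\Psi}_i^{\epsilon'}\big)$ is tiny for $\epsilon,\epsilon'\in\{0,1\}$.
\end{lemma}

\begin{proof}
We may take $i=1$. The idea is to cover the range of $d$ by orbits on which all $n_j$ are polynomials. By Dirichlet's theorem there are positive integers $v,v_1,\dots,v_r\le T^{O(1)}$ with $|v\sqrt{\Delta_j}-v_j|\le T^{-10}$ and $M\Delta_j\mid v_j$. Fix $k$ and abbreviate $a_j=a_j(d)$. For $1\le u\le U$ and $1\le t\le T$ define the integer
\[
d(u,t)=d+u+(2a_1v_1t+v_1^2t^2)/\Delta_1 .
\]
Then $\Delta_1d(u,t)=(\sqrt{\Delta_1d}+v_1t)^2+O(U)$, and hence
\[
\sqrt{\Delta_jd(u,t)}=\sqrt{\Delta_jd}+v_jt+O(T^{-2})\qquad\text{for all }j.
\]
Call $d$ \emph{good} if it has distance at least $N^2/T$ from $N^2$ and $2N^2$, and each $\sqrt{\Delta_jd}$ has distance at least $1/T$ from $\Z$. All but $O(N^2/T)$ values are good. For good $d\in\mathcal A$ we have $a_j(d(u,t))=a_j+v_jt$, so $d(u,t)\in\mathcal A$. For fixed $(u,t)$ the map $d\mapsto d(u,t)$ is injective on the good values, since $a_1$ can be read off from the image. Moreover,
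\[
n_j(d(u,t))=n_j(d)-\Delta_j(u+P_j(t)),\qquad P_j(t)=\frac{2a_1v_1t+v_1^2t^2}{\Delta_1}-\frac{2a_jv_jt+v_j^2t^2}{\Delta_j}.
\]
The coefficients of $P_j$ are integers of size $O(NT^{-10})$, because $a_jv_j/\Delta_j=v\sqrt d+O(NT^{-10})$. We have $P_1=0$. For $j\ne1$ the polynomial $P_j$ is nonconstant. Its quadratic coefficient is nonzero if $\Delta_j\ne\Delta_1$, and otherwise $P_j=2(k_1-k_j)v_1t/\Delta_1$ with $k_j\neq k_1$.

Now expand the dual functions. For $\epsilon=\epsilon'=1$ we obtain an average over $k,k'$ of $O(K_1/N^3)$ times a sum over triples $(n,d,d')$ with $n=n_1(d)=n_1(d')$, where $d'$ is used with the vector $k'$. There are $O(N^3/K_1)$ triples, and $d$ or $d'$ is bad in $O(N^3/(K_1T))$ of them. The map
\[
(n,d,d')\mapsto(n-\Delta_1u,\ d(u,t),\ d'(u,t))
\]
sends the good triples injectively to triples. Up to a tiny error we may therefore sum over the good triples only, and replace each summand by its average over $(u,t)$. We may also replace $\phi(n-\Delta_1u)$ by $\phi(n-\Delta_1(u+qt))$, since these agree for all but $O(qT)$ values of $u$. The average over $(u,t)$ is then tiny by Lemma \ref{pet}.

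The other cases are the same, with $d$, $d'$ or both omitted. If both are omitted, we discard the $n$ within $\Delta_1U$ of the lower end of $J_1$.
\end{proof}

\begin{lemma}\label{bounded}
Suppose that $|g_j|\le W_j$ for majorants $W_j$ and all $j\neq i$. Then there is a function $\Psi_i'=O(1)$ such that $\M_i(|\Psi_i-\Psi_i'|)$ is tiny.
\end{lemma}

\begin{proof}
Replace $\omega$ by $|\omega|$, and let $\Psi^+$ and $\Psi^0$ be the dual functions formed from the $W_j$ and from the constant functions $1$. Then $|\Psi_i|\le\Psi^+$ and $\Psi^0=O(1)$. Let $\sigma$ be the sign of $\Psi^+-\Psi^0$. Then $\M_i(|\Psi^+-\Psi^0|)=\M_i(\sigma\Psi^+)-\M_i(\sigma\Psi^0)$ telescopes into values of $\Lambda$ in which one argument is $W_j-1$. These are tiny by Lemma \ref{orth} at the index $j$. So we can take for $\Psi_i'$ the function $\Psi_i$ with its absolute value cut off at $\|\Psi^0\|_\infty$.
\end{proof}

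\subsection{The average over $k$}
Partition $J_1$ into intervals $I$ of length $\asymp N/R^2$. Let $\mathcal V$ be the span of the functions $1_I(n)e(n\theta)$, where $\theta\in\Q/\Z$ has denominator at most $R$. Write $\|g\|^2=\M_1(|g|^2)$.

\begin{lemma}\label{variance}
If $g$ is orthogonal to $\mathcal V$ and $|g_2|,\dots,|g_r|\le1$, then $\Lambda(g,g_2,\dots,g_r)\ll R^{-1/2}\|g\|$.
\end{lemma}

\begin{proof}
Fix $k_2,\dots,k_r$ and write $k=k_1$, $K=K_1$. With $x=\lfloor\sqrt{\Delta_1d}\rfloor$ and $u=\Delta_1d-x^2$ we have $n_1(d)=2kx+k^2-u$, and $x,u\ll N$. By the Cauchy-Schwarz inequality it suffices to prove
\[
\frac1{N^2}\sum_{x,u\in\Z}\eta\Big(\frac xN,\frac uN\Big)\Big|\frac1K\sum_{K<k\le2K}\omega(k)g(2kx+k^2-u)\Big|^2\ll\frac{\|g\|^2}R
\]
for a fixed smooth $\eta\ge0$ of compact support. For each $k$ we have
\begin{equation}\label{diag}
\sum_{x,u\ll N}|g(2kx+k^2-u)|^2\ll N^2\|g\|^2.
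\end{equation}
Expand the square, with indices $k,k'$, and put $h=k-k'$. By \eqref{diag}, the pairs with $|h|\le K/R$ are acceptable.

For the other pairs we take the two arguments $n,n'$ of $g$ as variables. They run over the pairs with $n-n'\equiv k^2-k'^2\bmod 2h$. The derivatives of $x$ and $u$ with respect to $n,n'$ are $O(R)$, so the cutoff varies by $O(1/R)$ on each square $I\times I'$. By \eqref{diag} we may replace it by a constant on each square meeting its support. On the support, a given $n$ confines $x$ to an interval of length $O(N/K)$. So each $I$ is paired with $O(|h|R^2/K)$ intervals $I'$, and conversely.

Detect the congruence by additive characters, and put $\widehat g_I(\theta)=\sum_{n\in I}g(n)e(-n\theta)$. The pair $(k,k')$ then contributes
\[
\ll\frac{R^2}{KN^2}\sum_I\ \sum_{\theta\in\frac1{2h}\Z/\Z}|\widehat g_I(\theta)|^2 .
\]
By assumption only denominators $q>R$ occur. For each of them, the proportion of pairs with $h\ne0$ and $q\mid2h$ is $O(1/R)$. The large sieve bounds the sum over all $\theta$ of denominator at most $2K$ by $O(NR^{-2}\sum_{n\in I}|g(n)|^2)$. This gives the claim.
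\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
We may assume that the index in \eqref{balanced} is $1$. We first show that $\Lambda\ll R^{-2^{-r}}$ under the assumptions that $|g_i|\le W_i$ for majorants $W_i$, and
\begin{equation}\label{balanced2}
\sum_I\Big|\sum_{n\in I}g_1(n)e(bn/q)\Big|\ll K_1NR^{-3}\qquad(q\le R).
\end{equation}
For $i\ge2$, the Cauchy-Schwarz inequality and Lemmas \ref{orth} and \ref{bounded} give, up to tiny errors,
\[
|\Lambda|^2\le\M_i(W_i)\,\M_i(W_i|\Psi_i|^2)\ll\M_i(|\Psi_i|^2)=\M_i(\overline{\Psi_i'}\,\Psi_i)=\Lambda(g_1,\dots,\overline{\Psi_i'},\dots,g_r).
\]
Applying this for $i=2,\dots,r$ in turn, we are reduced to proving $\Lambda\ll R^{-1/2}$ when $g_2,\dots,g_r$ are bounded by $1$.

In that case $\Psi_1=O(1)$. Write $\Psi_1=\Psi^\sharp+\Psi^\flat$, with $\Psi^\sharp\in\mathcal V$ and $\Psi^\flat\perp\mathcal V$. Lemma \ref{variance} gives $\|\Psi^\flat\|^2=\Lambda(\overline{\Psi^\flat},g_2,\dots,g_r)\ll R^{-1/2}\|\Psi^\flat\|$. On each $I$, the $O(R^2)$ exponentials spanning $\mathcal V$ are orthonormal up to $O(R^{O(1)}/N)$, so $\Psi^\sharp$ has bounded coefficients. Hence $\M_1(g_1\Psi^\sharp)\ll1/R$ by \eqref{balanced2}.

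Since $\Psi^\sharp$ has only $L^{O(1)}$ terms, Lemma \ref{orth} shows that $\M_1((W_1-1)|\Psi_1-\Psi^\sharp|^2)$ is tiny. Therefore $|\M_1(g_1\Psi^\flat)|^2\ll\M_1(W_1|\Psi^\flat|^2)\ll1/R$, as required.

Now let the $g_i$ be as in the proposition. By \eqref{irregular}, \eqref{fibre} and H\"older's inequality, we may restrict them to regular $n$. Then $|g_i|\le2\vartheta^CW_i$. Use $\prod_i\vartheta(n_i)^C\le\sum_i\vartheta(n_i)^{rC}$, and apply Lemma \ref{bounded} at the index $i$ to the $i$-th term. By \eqref{major} we get $\Lambda\ll\ell^{O(1)}$.

This bound, with $C+1$ in place of $C$, shows that restricting all $g_i$ to $\vartheta\le R^\varepsilon$ changes $\Lambda$ by $O(R^{-\varepsilon}\ell^{O(1)})$. By \eqref{major} with $A$ large, the part removed from $g_1$ has mean size $O(R^{-3})$. So the restricted $g_1$ satisfies \eqref{balanced2}, by \eqref{balanced}. The first part of the proof bounds the restricted $\Lambda$ by $O(R^{rC\varepsilon-2^{-r}})$, and we take $\varepsilon$ small.
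\end{proof}

\section{The limit law for sums of Hecke eigenvalues}\label{sec:stable}

Fix an admissible system for which all products $c_j(a,n)\lambda_j(n)$ are real. With $a_k,n_k$ formed with $\Delta_j$, put
\[
y_{j,k}=L^\gamma k^{-1/\alpha}c_j(a_k(d),n_k(d))\,\lambda_j(n_k(d)),\qquad Y=\sum_j\sum_{K_-<k\le K_+}y_{j,k}.
\]
For $d\in\Zh$ define $S(d)=\sum_jS_j(d)$, where
\begin{equation}\label{Sj}
\begin{split}
S_j(d)&=\frac2{\Gamma(\kappa)}\prod_{p\mid M}\Big(1-\frac1p\Big)^{\kappa-1}\int_{\Zh}|c_j(a,a^2-\Delta_jd)|^\alpha\,da\ \prod_{p\nmid M}\sigma_{j,p}(d),\\
\sigma_{j,p}(d)&=\Big(1-\frac1p\Big)^{\kappa-1}\int_{\Z_p}\big|\lambda_j\big(p^{v_p(a^2-\Delta_jd)}\big)\big|^\alpha\,da .
\end{split}
\end{equation}

We check that this converges. The set of $a\in\Z_p$ with $p^v\mid a^2-\Delta_jd$ has measure $O(p^{-\lceil v/2\rceil})$. Hence the first integral is bounded, and $\sigma_{j,p}(d)=1+O(1/p)$, uniformly in $d$. The $\sigma_{j,p}$ are positive and independent, with
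\[
\Eh\,\sigma_{j,p}=1+(|\lambda_j(p)|^\alpha-\kappa)/p+O(p^{-2}).
\]
The product of these means converges by Lemma \ref{hecke}. The $m$-th moment of $\sigma_{j,p}/\Eh\sigma_{j,p}$ is $\exp(O(m/p))$ for all $p$, and $\exp(O(m^2/p^2))$ for $p>m$. So $\prod_{p\nmid M}\sigma_{j,p}$ converges in every $L^m(\Zh)$, and by Kolmogorov's theorem it converges almost everywhere to a positive limit. The same estimates give
\begin{equation}\label{Smoments}
\Eh\,S^m\le(Cm)^m .
\end{equation}

\begin{theorem}\label{stable}
For every residue class $\mathcal P$ to a fixed modulus and every $t\in\R$,
\[
\lim_{N\to\infty}\E\,1_{\mathcal P}(d)\,e^{itY}=\Eh\,1_{\mathcal P}(d)\exp\big(-C_\alpha S(d)|t|^\alpha\big).
\]
\end{theorem}

We prove this by showing that the $y_{j,k}$ have the correlations of a Poisson process with random intensity. A \emph{test function} is a smooth even or odd function $\Phi:\R\to\R$ with $\Phi(0)=0$ and $\Phi'$ of compact support. We put $\mathfrak m(\Phi)=\alpha\int_0^\infty\Phi(y)y^{-1-\alpha}dy$ if $\Phi$ is even, and $\mathfrak m(\Phi)=0$ if $\Phi$ is odd.

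\begin{proposition}\label{correlation}
For test functions $\Phi_1,\dots,\Phi_r$ and indices $j_1,\dots,j_r$ we have
\[
\lim_{N\to\infty}\E\sum_{k_1,\dots,k_r}\ \prod_{i=1}^r\Phi_i(y_{j_i,k_i})=\Eh\prod_{i=1}^r\mathfrak m(\Phi_i)S_{j_i}(d),
\]
where the sum is over the $k_i\in(K_-,K_+]$ for which the pairs $(j_i,k_i)$ are distinct.
\end{proposition}

\begin{proof}
To apply Proposition \ref{transfer}, we split the $k_i$ into dyadic ranges and fix the classes of $k_i$ and $\lfloor\sqrt{\Delta_{j_i}d}\rfloor$ modulo $M$. There are $O(\ell^r)$ pieces, and on each of them $c_{j_i}$ is a function of $n$ alone.

\emph{Step 1: coinciding arguments.} Group the indices $i$ according to the value of $(\Delta_{j_i},k_i)$. For a group with one member, use $\Phi(y)\ll|y|^\alpha$. A larger group contains two indices $j\ne j'$ with the same field, and its product is $O(|y_{j,k}y_{j',k}|^{\alpha/2})$. By \eqref{major}, Lemma \ref{hecke} and (A2), these two bounds are at most $k^{-1}\vartheta^C\fw$ times $\ell^{O(1)}$ and $L^{\kappa'-\kappa+o(1)}$, respectively. By the first part of Proposition \ref{transfer}, the terms with a larger group contribute $o(1)$. So we may assume that the pairs $(\Delta_{j_i},k_i)$ are distinct.

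\emph{Step 2: removing the large primes.} Put $\sigma=\alpha-1/\ell$. By Mellin inversion,
\[
\Phi(y)=\frac1{2\pi i}\int_{(\sigma)}\widetilde\Phi(s)\,[y]^s_\pm\,ds,\qquad\widetilde\Phi(s)=\int_0^\infty\Phi(y)y^{-s-1}dy,
\]
where the sign is the parity of $\Phi$. On this line $\widetilde\Phi(s)\ll_A\ell(1+|s|)^{-A}$. We write $\lesssim$ for bounds up to a factor $\ell^{O(1)}\prod_i(2+|s_i|)^{O(1)}$. It suffices to evaluate
\begin{equation}\label{integrand}
\E\sum_{k_1,\dots,k_r}\prod_ik_i^{-s_i/\alpha}g_i(n_{k_i}(d)),\qquad g_i(n)=L^{\gamma s_i}\big[c_{j_i}(a,n)\lambda_{j_i}(n)\big]_\pm^{s_i},
\end{equation}
with an error $\lesssim R^{-c}$, where $a=a_{k_i}(d)$.

Drop the index $i$ and put $V=\prod_{p\le R}(1-1/p)$. Define
\[
\beta(s)=\frac{2V^{\kappa(s)-1}}{\Gamma(\kappa(s))}\prod_{p>R}\Big(1-\frac1p\Big)^{\kappa(s)}\sum_{v\ge0}\frac{|\lambda(p^v)|^s}{p^v}.
\]
This is holomorphic for $\alpha/2\le\re s\le3\alpha/2$. There $\beta(s)\lesssim1$, by a trivial estimate for $p\le e^{1+|s|}$ and Lemma \ref{hecke} for larger $p$. We set
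\[
g^\sharp(n)=L^{\gamma s+\kappa(s)-1}\beta(s)\,|c(a,n)\lambda(n_{(R)})|^s
\]
in the even case, and $g^\sharp=0$ in the odd case. We have $|\kappa(s)|\le\kappa(\sigma)$ and $\gamma\sigma+\kappa(\sigma)-1=O(1/\ell)$. Hence \eqref{major} gives $|g|+|g^\sharp|\lesssim\vartheta^C(1+\fw)$, where $\fw$ is the sieve weight of $|\lambda|^\sigma$. Also $|k^{-s/\alpha}|\ll1/k$.

We claim that replacing each $g_i$ by $g_i^\sharp$ changes \eqref{integrand} by $\lesssim R^{-c}$. If some $|s_i|>R$, this follows from the first part of Proposition \ref{transfer}. Otherwise it follows from the second part, once we verify \eqref{balanced} for $g-g^\sharp$.

Write $n=mt$ with $m=n_{(R)}$. By \eqref{rankin} we may assume that $m\le\exp(L^{1/4})$. The factors $c(a,n)$ and $e(bn/q)$ depend only on $m$ and on the class of $t$ modulo $qM$. This class is reduced, and it satisfies $\chi_E(t)=1$ unless $c(a,n)\lambda(m)=0$. Detect it by Dirichlet characters $\xi$. Apply \eqref{lsd} to the function $[\lambda(t)]^s_\pm\xi(t)$, restricted to integers without prime factors $\le R$. We take $J=20$ and $x_0=\exp(L^\varepsilon)$ with a small fixed $\varepsilon$. The hypothesis holds uniformly by Lemma \ref{hecke}, since $q,|s|\le R$. In the even case the characters induced by $1$ and $\chi_E$ give equal main terms, and we obtain
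\[
\sum_{t}[\lambda(t)]^s_+=\frac{V|I|}{m\,\varphi(qM)}\,\beta(s)L^{\kappa(s)-1}+O\Big(\frac NmL^{\kappa(\sigma)-3/2}\Big).
\]
Here $t$ runs over the integers of $m^{-1}I$ in the given class which have no prime factor $\le R$. In the odd case the same holds without the main term. The number of such $t$ is $V|I|/(m\varphi(qM))+O(2^R)$. So the main terms for $g$ and $g^\sharp$ cancel. Summing over $m$ and the classes gives the bound $O(NR^{O(1)}L^{-1/2})$, which proves \eqref{balanced}.

This proves the proposition if some $\Phi_i$ is odd. From now on all $\Phi_i$ are even.

\emph{Step 3: the small primes.} Put $G_i(a,d)=|c(a,n)\lambda(n_{(R)})|^{s_i}$, where $n=a^2-\Delta d$ and $c,\lambda,\Delta$ belong to the index $j_i$. We claim that, up to an error $\lesssim R^{-c}$,
\begin{equation}\label{local}
\E\sum_{k_1,\dots,k_r}\prod_ik_i^{-s_i/\alpha}G_i(a_{k_i}(d),d)=\Eh\prod_i\Big(\int_{K_-}^{K_+}k^{-s_i/\alpha}\,dk\int_{\Zh}G_i(a,d)\,da\Big).
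\end{equation}
Write $|\lambda(n_{(R)})|^s=\sum_{m_1\mid n}h(m_1)$, where $m_1$ is prime to $M$, and separate the values $m_0$ of $n_M$. This expresses $G_i$ as a sum of terms indexed by $m=m_0m_1$. The term of index $m$ has period $Mm$ in $a$ and $d$, is $O(\tau(m)^{O(1)})$, and vanishes unless $m\mid n_{(R)}$.

Let $A=K_-^{1/(8r)}$, so that $A^{-1/\log R}\ll R^{-c}$. By \eqref{fibre}, \eqref{rankin} and H\"older's inequality, we may remove the terms with $m>A$ on both sides of \eqref{local}. We may also drop the distinctness condition, at a cost $\lesssim1/K_-$. For each $d$ the sum over the $k_i$ now factors. By partial summation over complete periods, its $i$-th factor equals the $i$-th factor on the right up to $\lesssim A^3/K_-$. Finally, a product of $r$ terms has period at most $(MA)^r$ in $d$, so $\E$ may be replaced by $\Eh$. This proves \eqref{local}.

\emph{Step 4: the Mellin integrals.} Up to $o(1)$, the expression in the proposition is now $\Eh\prod_iI_i(d)$, where, dropping the index $i$,
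\[
I(d)=\frac\alpha{2\pi i}\int_{(\sigma)}\widetilde\Phi(s)\,L^{\gamma s+\kappa(s)-1}\,\frac{K_-^{1-s/\alpha}-K_+^{1-s/\alpha}}{s-\alpha}\,S_R(s,d)\,ds,\qquad S_R(s,d)=\beta(s)\int_{\Zh}G(a,d)\,da .
\]
In the strip $\alpha/2\le\re s\le3\alpha/2$ the function $S_R(s,d)$ is holomorphic and $\lesssim1$, uniformly in $d$. As $\Phi$ is even, $\widetilde\Phi$ is holomorphic and of rapid decay there.

In the term with $K_-$ we move the line to $\re s=\alpha/2$. By convexity $\kappa(\alpha/2)\le\frac14+\frac\kappa2$, so the exponent of $L$ is at most
\[
\frac{1-\kappa}2+\Big(\frac14+\frac\kappa2\Big)-1+\frac18=-\frac18 .
\]
In the term with $K_+$ we move it to $\re s=3\alpha/2$, where the exponent is at most $\frac34-5$. This second shift crosses the pole at $s=\alpha$. Since $\gamma\alpha+\kappa-1=0$, we get
\[
I(d)=\mathfrak m(\Phi)S_R(\alpha,d)+O(L^{-1/9}).
\]
Up to a factor tending to $1$, the function $S_R(\alpha,d)$ is the product \eqref{Sj} cut off at $p\le R$. It converges to $S_j$ in $L^r(\Zh)$, which completes the proof.
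\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
We may replace $M$ by any multiple, moving the factors of $\lambda_j$ at the new primes into $c_j$. This preserves admissibility and changes neither $Y$ nor $S$. For a suitable multiple, the factor $1_{\mathcal P}(d)$ can be absorbed into the $c_j$. So it suffices to treat $\mathcal P=\Z$.

Let $\Phi$ be an odd test function with $\Phi(y)=y$ for $|y|\le A$, and put $Y_\Phi=\sum_{j,k}\Phi(y_{j,k})$. Expand $Y_\Phi^m$ according to the coincidences among the pairs $(j,k)$. Proposition \ref{correlation} gives
\[
\lim_{N\to\infty}\E\,Y_\Phi^m=\Eh\sum_{\pi}\prod_{b\in\pi}S(d)\,\mathfrak m(\Phi^{|b|}),
\]
where $\pi$ runs over the partitions of $\{1,\dots,m\}$. These are the moments of the law with characteristic function $\Eh\exp(-S(d)\,\mathfrak m(1-\cos t\Phi))$. They are at most $C^m\Eh(S+m)^m\le(C'm)^m$ by \eqref{Smoments}. By Carleman's criterion, $Y_\Phi$ converges to this law.

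Next take a nonnegative even test function $\Phi_0$ which equals $1$ for $|y|\ge1$. Proposition \ref{correlation} for $\Phi_0(y/A)$ shows that $Y\ne Y_\Phi$ with probability $O(A^{-\alpha})+o(1)$. Moreover $\mathfrak m(1-\cos t\Phi)=C_\alpha|t|^\alpha+O(A^{-\alpha})$, because $\alpha\int_0^\infty(1-\cos y)y^{-1-\alpha}dy=C_\alpha$. Now let $A\to\infty$.
\end{proof}

\section{The proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take the system from Lemma \ref{decomp} and let $\xi\in\C$. By \eqref{conj},
\[
\re(\xi c_j\lambda_j)=c_j^\xi\lambda_j,\qquad c_j^\xi(a,n)=\tfrac12\Big(\xi c_j(a,n)+\overline{\xi c_j(a,n)\psi_j(n'\cO)}\Big),
\]
and the $c_j^\xi$ again form an admissible system. Apply Proposition \ref{reduction}, and Theorem \ref{stable} for the classes $d\equiv0,3\bmod4$. This gives the stated limit law for $\re(\xi t_f(D))$, where $S$ is formed from the $c_j^\xi$ at a Haar random $d\in\Zh$ in these classes. By the Cram\'er-Wold theorem, $t_f(D)$ has a limiting distribution on $\C$.

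By Lemma \ref{decomp} there is a pair $(a,n)$ with $F_E(a,n)\ne0$. Necessarily $n=a^2-\Delta d$ for an integer $d\equiv0,3\bmod4$. For suitable $\xi$ and $j$ we then have $c_j^\xi(a,a^2-\Delta d)\ne0$. By (A1) this persists on a neighbourhood of $(a,d)$ in $\Zh^2$. Hence $S>0$ with positive probability, and the limit is not concentrated at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The only pole of $1/j$ is $\rho=e^{\pi i/3}$. It has order $\nu=3$, so $\alpha=2/3$. By \cite[Proposition 4.2]{AS},
\[
c:=c_{1/j,\rho}(-3)=-\big(2^{12}3^3\pi^3\Omega^6\big)^{-1}.
\]
We take $\Delta=3$. The coordinates \eqref{coord} of $[A,B,C]$ are $a=2A+B+2C$ and $w=2w'$, where $w'=(C-A)+(A+B)\rho$. The pairs $(a,w')$ form the sublattice of index $3$ in $\Z\times\Z[\rho]$ given by $w'\equiv-a\bmod\sqrt{-3}$.

The form $q\prod(1-q^{3n})^8$ is the theta series of the Hecke character $w'\Z[\rho]\mapsto w'^3$, for $w'\equiv1\bmod\sqrt{-3}$. Each ideal prime to $3$ has three such generators, and $|\overline\Gamma_\rho|=3$. If $3\mid a$, the terms $\pm w'$ cancel. Therefore
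\[
F_E(a,n)=12^{3/4}\,c\,\Big(\frac{-a}3\Big)\lambda(n/4).
\]
This is a real admissible system with one member and $M=12$. Its coefficient is $12^{3/4}c\,(\frac{-a}3)\lambda(n_M/4)$, restricted to $\chi_E(n')=1$. For $n=a^2-3d$ this restriction holds automatically wherever the coefficient is nonzero. Let $\sigma_p(d)$ be the factor at $p$ in the definition of $\mathfrak S(-d)$. Since $C_{2/3}=\Gamma(1/3)/2$, formula \eqref{Sj} becomes
\[
C_{2/3}\,S(d)=\big(12^{3/4}|c|\big)^{2/3}\,\frac{\Gamma(1/3)}{\Gamma(\kappa)}\prod_p\sigma_p(d).
\]
The factor $\sigma_3$ is positive, because $a$ can be a unit. For $d\equiv0,3\bmod4$ the factor $\sigma_2$ is positive, because $\lambda(4^v)\ne0$ and $v_2((a^2-3d)/4)$ takes an even value $\ge0$. Indeed, it takes the value $0$ unless $3d\equiv1\bmod8$, and in that case $3d$ is a square and every positive value occurs. Thus $S(d)>0$ for almost all $d\in\Zh$ in these classes.

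It remains to divide by the Euler product. For $p>3$ we have
\[
\log\sigma_p(d)=\frac{|\lambda(p)|^{2/3}-\kappa}p+\Big(\frac{3d}p\Big)\frac{|\lambda(p)|^{2/3}-1}p+O\Big(\frac1{p^2}+\frac{1_{p\mid d}}p\Big).
\]
The first terms form a convergent series. By orthogonality, the sum of the second terms over $P<p\le L$ has mean square $O(1/P)+o(1)$. The sum of the error terms over this range has mean $O(1/P)+o(1)$, and the primes $L<p\le\log d$ contribute $o(1)$. Hence $\mathfrak S(-d)/\prod_{p\le P}\sigma_p(d)$ tends to $1$ in probability as first $N\to\infty$ and then $P\to\infty$.

The finite products are continuous functions on $\Zh$. Since Theorem \ref{stable} holds in every residue class, the pair $(\mathfrak S(D),t_{1/j}(D))$ converges in law to
\[
\Big(\prod_p\sigma_p(d),\ \big(C_{2/3}S(d)\big)^{3/2}Z\Big),
\]
where $Z$ is independent of $d$ and has characteristic function $e^{-|t|^{2/3}}$. By the definition of $B(D)$, the quotient $\tr_{1/j}(D)/B(D)$ converges in law to $Z$. This holds within every residue class of discriminants. The indicator function of the fundamental discriminants is a limit in mean of periodic functions, so it holds for them as well. The formula for the density follows by Fourier inversion.
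\end{proof}

\end{document}
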